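\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[total={6.5in,8.75in}, top=1.2in, left=1.0in, includefoot]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
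\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{innerconj}{Conjecture}
\newenvironment{conj}[1]{\renewcommand\theinnerconj{#1}\innerconj}{\endinnerconj}

\begin{document}

\title[Hilbert irreducibility for a compatible system]{Hilbert irreducibility for a compatible system and the Galois groups of Frobenius polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{V_\ell\}_\ell$ be a rational strictly compatible system of semisimple Galois representations of a number field $K$, with Frobenius polynomials $P_v$. We prove a Hilbert irreducibility theorem in which one specializes only at the points $P_v$. There is a finite extension $L/K$ such that, if a Galois cover of the variety of characteristic polynomials keeps its full Galois group at one place $v$, then it does so at almost all places with the same Frobenius class in $L$. As an application, if the Galois image on an odd degree cohomology group of a smooth projective variety is Zariski dense in the symplectic similitude group for a single prime $\ell$, then $P_v$ is irreducible, with the largest possible Galois group, for a set of places $v$ of density one.
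\end{abstract}

\maketitle

\section{Introduction}

\subsection{Conjectures}
Throughout, $K$ is a number field with absolute Galois group $\Gal_K$. A property holds for \emph{almost all} finite places of $K$ if it fails only on a set of natural density zero. We use Serre's notion of compatibility \cite[Ch. I]{Se98}, allowing a grading so that several systems can be handled at once.

\begin{definition}\label{system}
A \emph{compatible system} is a family, indexed by the primes $\ell$, of continuous semisimple representations
$$\rho_\ell:\Gal_K\to\GL_{N_1}(\Q_\ell)\times\cdots\times\GL_{N_k}(\Q_\ell)$$
for which there are a finite set $S$ of finite places of $K$ and, for each $v\notin S$, a $k$-tuple $P_v$ of polynomials in $\Q[t]$, with the following property. If $v\notin S$ and $v\nmid\ell$, then $\rho_\ell$ is unramified at $v$ and $P_v$ is the tuple of characteristic polynomials of the geometric Frobenius $\rho_\ell(\Frob_v)$.
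\end{definition}

We write $V_\ell$ for the underlying space, of dimension $N=N_1+\cdots+N_k$, and $\bG_\ell$ for the Zariski closure of the image of $\rho_\ell$. By Deligne \cite{De74}, the semisimplified cohomology groups $H^i(\overline X,\Q_\ell)$ of a smooth projective variety $X/K$ form a compatible system.

Let $\bP$ be the $\Q$-variety of $k$-tuples of monic polynomials of degrees $N_1,\dots,N_k$ with invertible constant terms, and let $\bC\subset\bP$ be the Zariski closure of the points $P_v$.

\begin{definition}\label{cover}
Let $A$ be a finite group. An \emph{$A$-cover} is an $A$-torsor $\bY\to\bU$ over an open $\Q$-subvariety $\bU$ of $\bC$. If $P_v\in\bU(\Q)$, the fiber over $P_v$ determines a homomorphism $\theta_v:\Gal_\Q\to A$ up to conjugation. Its image $A_v$ is the \emph{Galois group at $v$}.
\end{definition}

When $\bY$ is irreducible, Hilbert's theorem says that the Galois group of the fiber is all of $A$ outside a thin subset of $\bU(\Q)$. This gives no information about the sparse set of points $P_v$. Nor can one expect $A_v=A$ for almost all $v$ in general. For example, if $K=\Q$ and $P_p=t-\chi(p)p^2$ for a quadratic character $\chi$, then the root of $P_p$ is a square for half of the primes. It is natural to expect that Chebotarev conditions of this kind are the only obstruction. We formulate this expectation, and the case of most interest, as follows.

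\begin{conj}{Hi}\label{Hi}
\textit{For every compatible system and every $A$-cover, the set of places $v$ with $A_v=A$ differs by a set of density zero from a union of Frobenius classes of a finite Galois extension of $K$.}
\end{conj}

\begin{conj}{Ga}\label{Ga}
\textit{Let $X/K$ be smooth projective, let $i$ be odd, and let $2n$ be the dimension of $H^i(\overline X,\Q_\ell)$. If the Galois image on this space is Zariski dense in $\GSp_{2n}$ for some prime $\ell$, then for almost all $v$ the Galois group of $P_v$ over $\Q$ is the Weyl group $W(C_n)$, of order $2^nn!$.}
\end{conj}

Conjecture \ref{Ga} is the number field counterpart of Katz's conjecture on the generic irreducibility of zeta functions in families over finite fields, which was proved by Chavdarov \cite{Ch97} and made quantitative by Kowalski \cite{Ko06}. Over number fields, the earlier results we know of concern abelian varieties. Chavdarov treated those whose mod $\ell$ Galois image is maximal for all large $\ell$. In connection with a conjecture of Murty and Patankar \cite{MP08}, Achter \cite{Ac09} obtained further cases of irreducibility, and Zywina \cite{Zy14} determined the Galois groups assuming the Mumford--Tate conjecture.

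These arguments sieve with infinitely many primes $\ell$ at which the Galois image is known. For a general variety the group $\bG_\ell$ is only conjectured to be independent of $\ell$, so a hypothesis at one prime does not supply such input. Larsen and Pink \cite{LP92} studied the splitting fields of the $P_v$ for arbitrary compatible systems, but did not obtain statements valid for almost all $v$. For analogues of Conjecture \ref{Hi} in which Frobenius elements are replaced by the elements of a finitely generated subgroup of an algebraic group, see \cite{Co07},\cite{Za10},\cite{JKZ13}.

\subsection{Theorems}
We prove both conjectures. The first theorem is a zero-one law which contains Conjecture \ref{Hi}. The field $L$ in it does not depend on the cover, and no geometric origin is required.

\begin{thm}\label{thm1}
For every compatible system there is a finite Galois extension $L/K$, unramified outside $S$, with the following property. Let $\bY\to\bU$ be an $A$-cover and let $v_0\notin S$ be a place with $P_{v_0}\in\bU(\Q)$. Then for almost all places $v$ having the same Frobenius class as $v_0$ in $\Gal(L/K)$:
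\begin{enumerate}[(i)]
\item $P_v\in\bU(\Q)$, and every element of $A_{v_0}$ is conjugate in $A$ to an element of $A_v$;
\item $A_v=A$, if $A_{v_0}=A$.
\end{enumerate}
\end{thm}

For the splitting field of $P_v$ itself, the extension $L$ can be removed when the groups $\bG_\ell$ are connected. Connectedness is independent of $\ell$ and holds over a finite extension of $K$. Up to conjugation, the groups $\bG_\ell$ share a maximal torus $\bT$ consisting of diagonal matrices (Proposition \ref{formal}). Let $\Gamma$ be the group of automorphisms of $\bT$ induced by the elements of $\mathfrak S:=S_{N_1}\times\cdots\times S_{N_k}$ that preserve $\bT$. It contains the Weyl group $W_\ell$ of every $\bG_\ell$.

Over a dense open subset $\bU^{\gen}$ of $\bC$, the characteristic polynomial map $\bT\to\bC$ is a $\Gamma$-cover ($\mathsection2.1$). We call $v$ \emph{generic} if $P_v\in\bU^{\gen}(\Q)$. In this case $\Gamma_v\subset\Gamma$ is the Galois group of the splitting field of $P_v$.

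\begin{thm}\label{thm2}
Suppose the groups $\bG_\ell$ are connected. Let $\Gamma^\natural\subset\Gamma$ be the union of the conjugates of the groups $\Gamma_v$, over all generic $v$.
\begin{enumerate}[(i)]
\item Almost all $v$ are generic and have the property that every element of $\Gamma^\natural$ is conjugate to an element of $\Gamma_v$. In particular, if $\Gamma_v=\Gamma$ for one generic $v$, then $\Gamma_v=\Gamma$ for almost all $v$.
\item If $\ell$ is any prime for which $\bG_\ell$ is unramified, then $\Gamma^\natural$ contains a coset of $W_\ell$. If $\bG_\ell$ is split, then $\Gamma^\natural$ contains $W_\ell$.
\end{enumerate}
\end{thm}

For almost simple groups one can pass from conjugacy classes to the whole Weyl group.

\begin{thm}\label{thm3}
Suppose that for one prime $\ell'$ the representation $V_{\ell'}$ is absolutely irreducible and $\bG_{\ell'}$ is connected and unramified, with almost simple derived group. Suppose also that:
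\begin{enumerate}[(i)]
\item the roots of $\bG_{\ell'}$ are stable under $\Gamma$, which is automatic unless the type is $A_7$, $A_8$, $B_4$, $C_4$ or $D_8$;
\item $\bG_{\ell'}$ is split, if the type is $D_4$ and $3$ divides $[\Gamma:W_{\ell'}]$.
\end{enumerate}
Then $W_{\ell'}\subset\Gamma_v$ for almost all $v$. If moreover $V_{\ell'}$ is minuscule, then $P_v$ is irreducible over $\Q$ for almost all $v$.
\end{thm}

\begin{remark}
In general, Theorems \ref{thm1} and \ref{thm2} determine only the conjugacy classes met by the Galois group. We do not prove that $\Gamma_v$ contains a conjugate of $W_\ell$ when $\bG_\ell$ is an arbitrary reductive group, and we obtain no rate of convergence for the densities.
\end{remark}

\subsection{Applications}
Let $X/K$ be smooth projective. For odd $i$, the hard Lefschetz theorem \cite{De80} gives a nondegenerate alternating pairing on $H^i(\overline X,\Q_\ell)$ with values in $\Q_\ell(-i)$. If $q_v$ is the norm of $v$, the roots of $P_v$ therefore come in pairs $\alpha$, $q_v^i/\alpha$.

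\begin{cor}\label{symp}
Let $i$ be odd, and let $P_v$, of degree $2n$, be the Frobenius polynomial on $H^i(\overline X,\Q_\ell)$. Suppose one of the following conditions holds:
\begin{enumerate}[(i)]
\item $\bG_{\ell'}=\GSp_{2n}$ for one prime $\ell'$;
\item $n\geq2$, the groups $\bG_\ell$ are connected, and $P_{v_0}$ has Galois group $W(C_n)$ for one place $v_0$ of good reduction.
\end{enumerate}
Then $P_v$ is irreducible with Galois group $W(C_n)$ for almost all $v$. In particular, Conjecture \ref{Ga} is true.
\end{cor}

\begin{example}
Consider the smooth hypersurfaces over $K$ of a given odd dimension $i$ and a given degree at least $3$. The geometric monodromy of the universal family on $H^i$ is dense in the symplectic group \cite[5.10]{De74}. By Serre's specialization theorem \cite[$\mathsection10.6$]{Se97}, condition \ref{symp}(i) holds with $\ell'=2$ for all hypersurfaces outside a thin set. For every such $X$, the numerator of the zeta function of $X$ modulo $v$ is irreducible for almost all $v$.
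\end{example}

The next statement extends a theorem of Kulkarni, Patankar and Rajan \cite{KPR16} on the Frobenius fields of elliptic curves.

\begin{cor}\label{disjoint}
Let $X,X'$ be smooth projective over $K$ and let $i,i'$ be odd. Suppose that $H^i(\overline X,\Q_{\ell'})$ and $H^{i'}(\overline{X'},\Q_{\ell'})$ both satisfy \ref{symp}(i) for a prime $\ell'$. Then either they are twists of each other by a character, or the splitting fields of their Frobenius polynomials are linearly disjoint over $\Q$ for almost all $v$.
\end{cor}

\begin{cor}\label{powers}
For every smooth projective $X/K$ there is a finite Galois extension $L/K$ such that, for each prime $m$ and each conjugacy class of $\Gal(L/K)$, the number $\#X(\F_{q_v})$ is an $m$th power either for every place $v$ of good reduction in the class, or for a set of such places of density zero.
\end{cor}

\subsection{Idea and structure of the paper}
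As in the proofs of Hilbert's theorem by reduction modulo primes (see \cite{Ek90}), we produce an element of $A_v$ in a given conjugacy class as the Frobenius at an auxiliary prime $\ell$. The difficulty is that we do not know the groups $\bG_\ell$, so we do not know which classes occur over the Galois image modulo $\ell$. We let the place $v_0$ choose the auxiliary primes. If $\theta_{v_0}(\Frob_\ell)=a$, then $\rho_\ell(\Frob_{v_0})$ gives an $\F_\ell$-point on the twist by $a$ of a pullback of the cover. A smooth variety with one rational point has a geometrically irreducible component, so the class of $a$ occurs for a proportion of the Galois image that is bounded below independently of $\ell$. The use of Frobenius splitting fields to constrain $\bG_\ell$ for varying $\ell$ goes back to Larsen and Pink \cite{LP92}.

In $\mathsection2.1$ we recall the formal character. In $\mathsection2.2$ we describe the Galois image modulo $\ell$, using Larsen's maximality theorem \cite{La95} for the semisimple part and Hui's device of adjoining the Serre group \cite{Hu13,Hu20} for the abelian part. The point count is in $\mathsection2.3$, and the results above are proved in $\mathsection2.4$ and $\mathsection2.5$. The appendix contains the facts about Weyl groups needed for Theorem \ref{thm3}.

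\section{Hilbert irreducibility for a compatible system}

We fix a compatible system. A quantity is called \emph{bounded} if it is bounded independently of $\ell$. We write $\Pi_\ell:=\rho_\ell(\Gal_K)$, and $\cl$ for the characteristic polynomial map to $\bP$. If $y$ is a geometric point of an $A$-torsor over a field, the associated homomorphism $\theta$ is defined by $\sigma(y)=\theta(\sigma)^{-1}y$. We use repeatedly \emph{Jordan's lemma}: a subgroup of a finite group that meets every conjugacy class is the whole group.

\subsection{Formal character}
The material of this subsection is due to Serre \cite{Se81} and Larsen--Pink \cite{LP92}.

\begin{prop}\label{formal}\hfill
\begin{enumerate}[(i)]
\item There is a finite Galois extension $K_0/K$, unramified outside $S$, such that $\rho_\ell^{-1}(\bG_\ell^\circ)=\Gal_{K_0}$ for all $\ell$.
\item There is a torus $\bT$ of diagonal matrices, unique up to $\mathfrak S$, such that over $\overline\Q_\ell$ each $\bG_\ell^\circ$ is conjugate in $\prod_i\GL_{N_i}$ to a group with maximal torus $\bT$.
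\item With this identification $W_\ell\subset\Gamma$, and only finitely many root data on $\bT$ arise from the groups $\bG_\ell^\circ$.
\end{enumerate}
\end{prop}

\begin{proof}
The independence of $\ell$ in (i) is \cite[Prop. 6.14]{LP92}. Using two different primes $\ell$ shows that $K_0$ is unramified outside $S$.

For (ii) we may assume $K=K_0$. Conjugate a maximal torus of $\bG_\ell$ to a diagonal torus $\bT_\ell$, which is defined over $\Q$. By the Chebotarev density theorem, $\bC=\cl(\bG_\ell)=\cl(\bT_\ell)$. So $\bT_\ell$ is an irreducible component of the variety of diagonal matrices lying over $\bC$, and $\mathfrak S$ permutes these components transitively.

The Weyl group permutes the weights of each graded piece, so $W_\ell\subset\Gamma$. A root is a difference of two weights, and its coroot is determined by the root and the corresponding reflection in $\Gamma$. This proves (iii).
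\end{proof}

For the rest of this subsection suppose the $\bG_\ell$ are connected, so that $\bC=\cl(\bT)$. Let $\bT^{\gen}$ be the dense open set of those $t\in\bT$ such that, for all $\pi\in\mathfrak S$,
\begin{equation}\label{generic}
\pi(t)\in\bT\ \Rightarrow\ \pi(\bT)=\bT,\qquad\text{and}\qquad\pi(t)=t\ \Rightarrow\ \pi|_\bT=\mathrm{id}.
\end{equation}
The fiber of the finite map $\cl:\bT\to\bC$ through such a point $t$ is the free orbit $\Gamma t$. The map is unramified at $t$, because the stabilizer of $t$ in $\mathfrak S$ fixes $\bT$ pointwise and the characteristic is zero. Hence $\bT^{\gen}\to\bU^{\gen}:=\cl(\bT^{\gen})$ is a $\Gamma$-cover.

Let $\bM$ be a maximal $\Q_\ell$-torus of $\bG_\ell$. Choose an isomorphism $j:\bM\to\bT$ over $\overline\Q_\ell$ that matches the weights of each graded piece. Then $\theta_\bM(\sigma):=j\circ\sigma(j)^{-1}$ defines a homomorphism $\theta_\bM:\Gal_{\Q_\ell}\to\Gamma$, unique up to conjugation.

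\begin{prop}\label{tori}\hfill
\begin{enumerate}[(i)]
\item Every nonempty open subset of $\Gal_K$ contains Frobenius elements of infinitely many generic places.
\item If $v\nmid\ell$ is generic, then $\rho_\ell(\Frob_v)$ is regular semisimple in $\bG_\ell$. If $\bM$ is the maximal torus containing it, then $\theta_\bM$ is conjugate to the restriction of $\theta_v$ to $\Gal_{\Q_\ell}$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\bG_\ell$ is connected, a nonempty open subset of $\Pi_\ell$ is Zariski dense in it. So it meets $\cl^{-1}(\bU^{\gen})$ in a nonempty open set, and (i) follows from the Chebotarev density theorem.

The semisimple part of $g:=\rho_\ell(\Frob_v)$ is conjugate to a point of $\bT^{\gen}$. This point is fixed by no reflection of $W_\ell$, so no root takes the value $1$ on it. Thus $g$ is regular semisimple. The point $j(g)$ lies over $P_v$ and satisfies $\sigma(j(g))=\theta_\bM(\sigma)^{-1}j(g)$, which gives (ii).
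\end{proof}

\subsection{The Galois image modulo $\ell$}
We no longer assume connectedness. Put $\Pi_\ell^\circ:=\rho_\ell(\Gal_{K_0})$. Let $\bG_\ell^{\der}$ and $\bG_\ell^{\ad}$ be the derived and adjoint groups of $\bG_\ell^\circ$, let $\bG_\ell^{\scn}$ be their simply connected cover, and put $\bD_\ell:=\bG_\ell^\circ/\bG_\ell^{\der}$. We need two known results.

\begin{thm}\label{larsen}\emph{(Larsen \cite[Thm. 3.17]{La95})}
For a set of primes $\ell$ of Dirichlet density one, the preimage $\mathcal K_\ell$ in $\bG_\ell^{\scn}(\Q_\ell)$ of the image of $\Pi_\ell^\circ$ in $\bG_\ell^{\ad}(\Q_\ell)$ is a hyperspecial maximal compact subgroup.
\end{thm}

\begin{thm}\label{locally}\emph{(\cite[Thm. 1.1]{BH25}, based on \cite{Wa81},\cite{He82})}
Let $\rho$ be a semisimple $\ell$-adic representation of a number field that is unramified, with rational Frobenius polynomials, outside finitely many places. Then every one dimensional subrepresentation of $\rho\otimes\overline\Q_\ell$ is locally algebraic.
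\end{thm}

Let $\bR:=\mathrm{Res}_{K_0/\Q}\mathbb G_m$, and let $\bS$ be the Serre group of $K_0$ with trivial modulus \cite[Ch. II, III]{Se98}. It is a $\Q$-group of multiplicative type whose identity component is a quotient of $\bR$. It comes with homomorphisms $\epsilon_\ell:\Gal_{K_0}\to\bS(\Q_\ell)$ with Zariski dense image and the following properties:
\begin{enumerate}[(a)]
\item composed with a faithful $\Q$-representation of $\bS$, the $\epsilon_\ell$ form a compatible system;
\item the images of the inertia groups above $\ell$ generate the image of $(\mathcal O_{K_0}\otimes\Z_\ell)^\times\subset\bR(\Q_\ell)$;
\item every locally algebraic character of $\Gal_{K_0}$ has a positive power of the form $\chi\circ\epsilon_\ell$, where $\chi$ is a character of $\bS$.
\end{enumerate}
Let $\delta_\ell:\Gal_{K_0}\to\bD_\ell(\Q_\ell)$ be the homomorphism induced by $\rho_\ell$. The next proof follows the method of \cite{Hu13},\cite[$\mathsection2.3$]{Hu20}. For related results see \cite{BH26}.

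\begin{prop}\label{abelian}
For all large $\ell$, the torus $\bD_\ell$ extends to a torus $\mathcal D_\ell$ over $\Z_\ell$, and the images under $\delta_\ell$ of the inertia groups above $\ell$ generate a subgroup of bounded index in $\mathcal D_\ell(\F_\ell)$.
\end{prop}

\begin{proof}
By (a), Proposition \ref{formal} applies to the system $(\rho_\ell,\epsilon_\ell)$ over $K_0$. Let $K_1$ be the field over which its monodromy groups become connected, and let $\widehat\bD_\ell\subset\bD_\ell\times\bS^\circ$ be the Zariski closure of $(\delta_\ell,\epsilon_\ell)(\Gal_{K_1})$. This torus surjects onto both factors. By Proposition \ref{formal}(ii),(iii), there are only finitely many possibilities for the diagram of character groups attached to $\bD_\ell\leftarrow\widehat\bD_\ell\to\bS^\circ\leftarrow\bR$.

Every character of $\bD_\ell$ occurs in some $V_\ell^{\otimes a}\otimes(V_\ell^*)^{\otimes b}\otimes\overline\Q_\ell$. By Theorem \ref{locally} and (c), a power of it agrees on $\widehat\bD_\ell$ with a character of $\bS$. So $\widehat\bD_\ell\to\bS^\circ$ is an isogeny, and its degree divides an integer $e$ independent of $\ell$. We obtain a surjection $\varphi_\ell:\bS^\circ_{\Q_\ell}\to\bD_\ell$ with
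\begin{equation}\label{power}
\varphi_\ell(\epsilon_\ell(\sigma))=\delta_\ell(\sigma)^e,\qquad\sigma\in\Gal_{K_1},
\end{equation}
and the kernel of the composite $\bR_{\Q_\ell}\to\bD_\ell$ has a bounded number of components.

Let $\ell$ be large and unramified in $K_1$. Then $\bD_\ell$ is unramified, as a quotient of $\bR_{\Q_\ell}$, and the inertia groups above $\ell$ lie in $\Gal_{K_1}$. By (b) and \eqref{power}, the subgroup in question contains the image of $\bR(\F_\ell)\to\mathcal D_\ell(\F_\ell)$. By Lang's theorem, the index of this image is at most the number of components of the kernel.
\end{proof}

Let $\cL$ be the set of all sufficiently large primes satisfying Theorem \ref{larsen}, and let $\ell\in\cL$. Both $\bG_\ell^{\scn}$ and $\bD_\ell$ are unramified, hence so is $\bG_\ell^\circ$. The group $\mathcal K_\ell$ fixes a unique point of the building of $\bG_\ell^{\ad}$. This point is hyperspecial, and it determines a reductive model $\cG_\ell$ of $\bG_\ell^\circ$ over $\Z_\ell$ with $\cG_\ell^{\scn}(\Z_\ell)=\mathcal K_\ell$ \cite[$\mathsection3.8$]{Ti79}.

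Conjugation by $\Pi_\ell$ preserves $\mathcal K_\ell$, so it fixes the point and preserves $\cG_\ell$. As $\Pi_\ell^\circ$ is compact, it follows that $\Pi_\ell^\circ\subset\cG_\ell(\Z_\ell)$. We define the finite group
$$\overline\Pi_\ell:=\Pi_\ell/\ker\big(\Pi_\ell^\circ\to\cG_\ell(\F_\ell)\big)$$
and write $\overline\rho_\ell:\Gal_K\to\overline\Pi_\ell$ for the natural surjection. Let $H_\ell$ be the image of $\cG_\ell^{\scn}(\F_\ell)$ in $\cG_\ell(\F_\ell)$. Since $\ell\geq5$, it is perfect and is generated by elements of $\ell$-power order \cite[$\mathsection24.2$]{MT11}.

\begin{prop}\label{image}
For $\ell\in\cL$ the group $H_\ell$ is a normal subgroup of $\overline\Pi_\ell$. Let $\overline\Pi_\ell^+$ be the normal subgroup generated by $H_\ell$ and the images of all inertia groups above $\ell$.
\begin{enumerate}[(i)]
\item There is an integer $C$ such that $\overline\Pi_\ell^+$ is a subgroup of index at most $C$ in $\cG_\ell(\F_\ell)$ for all $\ell\in\cL$.
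\item There is a finite Galois extension $L/K$, unramified outside $S$, such that for every finite Galois extension $L'/K$ containing $L$ we have $\overline\rho_\ell(\Gal_{L'})=\overline\Pi_\ell^+$ for all but finitely many $\ell\in\cL$.
\end{enumerate}
\end{prop}

\begin{proof}
A commutator in $\bG_\ell^\circ$ depends only on the images of its two entries in $\bG_\ell^{\ad}$. So $\Pi_\ell^\circ$ contains the image of $[\mathcal K_\ell,\mathcal K_\ell]$, and $\overline\Pi_\ell$ contains $[H_\ell,H_\ell]=H_\ell$. This subgroup is normal because $\Pi_\ell$ preserves $\cG_\ell$. The inertia groups above $\ell$ lie in $\Gal_{K_0}$, so $\overline\Pi_\ell^+\subset\cG_\ell(\F_\ell)$. The index of $H_\ell$ in the kernel $\cG_\ell^{\der}(\F_\ell)$ of $\cG_\ell(\F_\ell)\to\mathcal D_\ell(\F_\ell)$ is at most the degree of $\bG_\ell^{\scn}\to\bG_\ell^{\der}$, which is bounded. Now (i) follows from Proposition \ref{abelian}.

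The quotient $\overline\Pi_\ell/\overline\Pi_\ell^+$ is the Galois group of an extension of $K$ that is unramified outside $S$ and has degree at most $C[K_0:K]$. By the Hermite--Minkowski theorem, the compositum $L$ of these extensions is finite over $K$. Clearly $\overline\rho_\ell(\Gal_{L'})\subset\overline\Pi_\ell^+$. If $\ell$ is unramified in $L'$, then $\Gal_{L'}$ contains the inertia groups above $\ell$. If also $\ell\nmid[L':K]$, then $\overline\rho_\ell(\Gal_{L'})$ is normal of index prime to $\ell$ in $\overline\Pi_\ell$. It then contains every element of $\ell$-power order, and hence $H_\ell$.
\end{proof}

\subsection{Counting points on twisted covers}
Let $\bY\to\bU$ be an $A$-cover. Spread it out to an $A$-torsor $\cY\to\cU$ over $\Z[1/B]$ for some even integer $B$, where $\cU$ is open in the closure $\mathcal C$ of $\bC$ in $\bP_{\Z[1/B]}$. Each point of $\cU(\F_\ell)$ has a \emph{Frobenius class}, which is a conjugacy class of $A$.

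Let $\ell\in\cL$ be prime to $B$, and let $g\in\Pi_\ell$. The group $\Pi_\ell\cdot\cG_\ell(\Z_\ell^{\nr})$ is bounded, so $\cl(gh)\in\bP(\Z_\ell^{\nr})$ for all $h\in\cG_\ell(\Z_\ell^{\nr})$. Since $\cG_\ell$ is smooth and $\cl(\bG_\ell)\subset\bC$, the map $h\mapsto\cl(gh)$ extends to a $\Z_\ell$-morphism
$$\cl_g:\cG_\ell\to\mathcal C_{\Z_\ell}.$$
In particular, $\cl$ induces a class function $\overline\Pi_\ell\to\mathcal C(\F_\ell)$. For $a\in A$, let $\Sigma_\ell(a)\subset\overline\Pi_\ell$ be the set of elements whose image lies in $\cU(\F_\ell)$ and has the class of $a$ as its Frobenius class.

\begin{prop}\label{count}
There is a constant $c>0$ such that for all large $\ell\in\cL$, all $a\in A$ and all $\overline g\in\Sigma_\ell(a)$,
$$|\Sigma_\ell(a)\cap\overline g\,\overline\Pi_\ell^+|\geq c\,|\overline\Pi_\ell^+|.$$
\end{prop}

\begin{proof}
Lift $\overline g$ to $g\in\Pi_\ell$, and put $d:=\dim\bG_\ell$ and $m:=C!$. We may assume $d>0$, since otherwise $\overline\Pi_\ell^+$ is trivial. By Proposition \ref{image}(i), $h^m\in\overline\Pi_\ell^+$ for every $h\in\cG_\ell(\F_\ell)$. Consider the $\F_\ell$-variety
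$$Z:=\{(h,y)\in\cG_{\ell,\F_\ell}\times\cY_{\F_\ell}:\ y\text{ lies over }\cl_g(h^m)\}.$$
It is an $A$-torsor over an open subset of $\cG_{\ell,\F_\ell}$, so it is smooth of pure dimension $d$. Let $Z_a$ be its twist by $a$. The $\F_\ell$-points of $Z_a$ are the pairs $(h,y)$ with $h\in\cG_\ell(\F_\ell)$ and $\Frob_\ell(y)=a^{-1}y$. For any such pair,
\begin{equation}\label{member}
\overline g\,h^m\in\Sigma_\ell(a)\cap\overline g\,\overline\Pi_\ell^+.
\end{equation}

We claim that the sum of the compactly supported $2$-adic Betti numbers of $Z_{\overline\F_\ell}$ is bounded, uniformly in $g$. By Proposition \ref{formal}(iii) we may fix the root datum. Over $\Z_\ell^{\nr}$ we then identify $\cG_\ell$ with the base change of a fixed split reductive group $\cG$ over $\Z$, in such a way that the weights of $V_\ell$ are fixed too. The coordinates of $\cl_g$ are linear combinations of matrix coefficients of exterior powers of the graded pieces of $V_\ell$. These representations involve only a fixed finite set of highest weights.

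Let $\mathcal F_\Q\subset\mathcal O(\cG_\Q)$ be the finite dimensional space spanned by the matrix coefficients of the corresponding irreducible representations, and put $\mathcal F:=\mathcal F_\Q\cap\mathcal O(\cG)$. The abelian group $\mathcal O(\cG)$ is free, since it embeds in the coordinate ring of the big cell. So $\mathcal F$ is finitely generated, and it is saturated in $\mathcal O(\cG)$. The coordinates of $\cl_g$ are integral, and therefore lie in $\mathcal F\otimes\Z_\ell^{\nr}$. Thus $Z_{\overline\F_\ell}$ is a geometric fiber of one fixed morphism of schemes of finite type over $\Z[1/B]$, whose base is the affine space of $N$-tuples of elements of $\mathcal F$. The claim follows from the constructibility of direct images with compact support.

Because $\overline g\in\Sigma_\ell(a)$, the variety $Z_a$ has an $\F_\ell$-point above $h=1$. The connected component through this point is smooth and geometrically connected. By the claim and Deligne's bound on weights \cite{De80},
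\begin{equation}\label{LW}
|Z_a(\F_\ell)|\geq\ell^d-O(\ell^{d-1/2}).
\end{equation}

The elements $h$ for which $h^m$ is not regular semisimple form a proper closed subset of $\cG_{\ell,\F_\ell}$. Geometrically it is a fiber of a fixed closed subscheme of $\cG$, so it has $O(\ell^{d-1})$ rational points. A regular semisimple element has at most $m^N$ roots of order $m$, since they all lie in its maximal torus. Finally, at most $|A|$ points of $Z_a$ lie above a given $h$. So \eqref{member} and \eqref{LW} give
$$|\Sigma_\ell(a)\cap\overline g\,\overline\Pi_\ell^+|\geq\frac{\ell^d-O(\ell^{d-1/2})}{|A|\,m^N}.$$
As $|\overline\Pi_\ell^+|\leq|\cG_\ell(\F_\ell)|\leq(\ell+1)^d$, we can take $c=(2|A|m^N)^{-1}$.
\end{proof}

\subsection{Proofs of the theorems in $\mathsection1$}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Let $L$ be the field of Proposition \ref{image}(ii). Part (ii) follows from part (i) by Jordan's lemma. For (i), it suffices to treat a single element $a\in A_{v_0}$.

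Let $\sigma_0\in\Gal_K$ be a Frobenius element at $v_0$. The primes $\ell$ such that $\theta_{v_0}$ is unramified at $\ell$ and $\theta_{v_0}(\Frob_\ell)$ is conjugate to $a$ have positive density. So infinitely many of them lie in $\cL$. After discarding finitely many, we obtain an infinite set $\Lambda\subset\cL$ such that, for $\ell\in\Lambda$, we have $v_0\nmid\ell$, $P_{v_0}\in\cU(\Z_\ell)$, and the conclusion of Proposition \ref{count}. By construction,
\begin{equation}\label{seed}
\overline\rho_\ell(\sigma_0)\in\Sigma_\ell(a),\qquad\ell\in\Lambda.
\end{equation}

We choose primes $\ell_1,\ell_2,\ldots$ in $\Lambda$ inductively. Put $L_1:=L$. Given a finite Galois extension $L_j/K$ containing $L$, use Proposition \ref{image}(ii) to pick $\ell_j\in\Lambda$ with $\overline\rho_{\ell_j}(\Gal_{L_j})=\overline\Pi_{\ell_j}^+$. Let $L_{j+1}$ be the compositum of $L_j$ and the field cut out by $\overline\rho_{\ell_j}$.

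The definition of $L$ gives $\overline\rho_{\ell_j}(\Gal_L)\subset\overline\Pi_{\ell_j}^+$. Hence $\overline\rho_{\ell_j}$ maps each coset of $\Gal_{L_j}$ contained in $\sigma_0\Gal_L$ uniformly onto $\overline\rho_{\ell_j}(\sigma_0)\overline\Pi_{\ell_j}^+$. By \eqref{seed} and Proposition \ref{count}, a proportion at least $c$ of each such coset is mapped into $\Sigma_{\ell_j}(a)$. The maps $\overline\rho_{\ell_i}$ with $i<j$ are constant on these cosets. By induction on $r$, the set
$$E_r:=\{\sigma\in\Gal_K:\ \overline\rho_{\ell_j}(\sigma)\notin\Sigma_{\ell_j}(a)\text{ for }1\leq j\leq r\}$$
occupies a proportion at most $(1-c)^r$ of $\sigma_0\Gal_L$. It is open, closed and stable under conjugation. By the Chebotarev density theorem, the places $v$ in the Frobenius class of $v_0$ with $\Frob_v\in E_r$ have density at most $(1-c)^r$.

Let $v\notin S$ be prime to $\ell_1\cdots\ell_r$, with $\Frob_v\notin E_r$. For some $j$, the point $P_v\in\mathcal C(\Z_{\ell_j})$ reduces to a point of $\cU(\F_{\ell_j})$ whose Frobenius class is that of $a$. Since $\cU$ is open in $\mathcal C$, we get $P_v\in\cU(\Z_{\ell_j})$. So $P_v\in\bU(\Q)$, and $\theta_v(\Frob_{\ell_j})\in A_v$ is conjugate to $a$. Letting $r\to\infty$ proves (i).
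\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
(i) Let $v_0$ be generic, let $\gamma\in\Gamma_{v_0}$, and let $\sigma\in\Gal_K$. By Theorem \ref{thm1}, it suffices to find one generic place $v_1$ with a Frobenius element in $\sigma\Gal_L$ such that $\Gamma_{v_1}$ contains a conjugate of $\gamma$.

Choose a large prime $\ell\in\cL$ such that $\theta_{v_0}(\Frob_\ell)$ is conjugate to $\gamma$. The values of the roots of $\bG_\ell$ at $\rho_\ell(\Frob_{v_0})$ lie in a finite set of algebraic numbers different from $1$, which does not depend on $\ell$. So the reduction of $\rho_\ell(\Frob_{v_0})$ is regular semisimple. An element of $\cG_\ell(\Z_\ell)$ with regular semisimple reduction lies in a unique maximal torus of $\cG_\ell$ over $\Z_\ell$ \cite[XIII, $\mathsection3$]{SGA3}. Let $\cM$ be this torus for $\rho_\ell(\Frob_{v_0})$, and let $\bM$ be its generic fiber. By Proposition \ref{tori}(ii), $\theta_\bM(\Frob_\ell)$ is conjugate to $\gamma$.

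We claim that every coset of $H_\ell$ in $\cG_\ell(\F_\ell)$ contains a regular element of $\cM(\F_\ell)$. Let $\cM^{\scn}$ be the preimage of $\cM$ in $\cG_\ell^{\scn}$, and let $s$ be its dimension. Since $\cG_\ell^{\scn}/\cM^{\scn}=\cG_\ell/\cM$, Lang's theorem gives $\cG_\ell(\F_\ell)=H_\ell\,\cM(\F_\ell)$. So each coset contains some $t_0\in\cM(\F_\ell)$, together with its translates by $\cM^{\scn}(\F_\ell)$. The latter group has at least $(\ell-1)^s$ elements. For a root $\alpha$, the elements $t\in\cM^{\scn}(\F_\ell)$ with $\alpha(t_0t)=1$ form at most one coset of the kernel of $\alpha$. That kernel is the group of rational points of a subgroup of dimension less than $s$ with a bounded number of components, so it has $O(\ell^{s-1})$ elements. The claim follows for large $\ell$.

By Proposition \ref{image}(ii), $\overline\rho_\ell(\Gal_L)\supset H_\ell$. So the set of $\tau\in\sigma\Gal_L$ for which $\overline\rho_\ell(\tau)$ is a regular element of $\cM(\F_\ell)$ is open and nonempty. By Proposition \ref{tori}(i), it contains $\Frob_{v_1}$ for some generic $v_1\nmid\ell$. The maximal torus of $\cG_\ell$ containing $\rho_\ell(\Frob_{v_1})$ has the same special fiber as $\cM$, and hence the same Galois action on its weights. By Proposition \ref{tori}(ii), $\theta_{v_1}(\Frob_\ell)$ is conjugate to $\gamma$, as required. The last assertion of (i) follows from Jordan's lemma.

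(ii) Let $\ell$ be any prime and let $\bM$ be a maximal $\Q_\ell$-torus of $\bG_\ell$. We first show that the image of $\theta_\bM$ lies in $\Gamma^\natural$. Since $\Pi_\ell$ is Zariski dense, its Lie algebra is an ideal of $\mathrm{Lie}\,\bG_\ell$ with nonzero image in every simple factor. So $\Pi_\ell$ contains an open subgroup of $\bG_\ell^{\der}(\Q_\ell)$, and hence a regular element of $\bM(\Q_\ell)$. The conjugation map $\bG_\ell\times\bM\to\bG_\ell$ is smooth at regular elements. So the $\bG_\ell(\Q_\ell)$-conjugates of regular elements of $\bM(\Q_\ell)$ form an open set, which meets $\Pi_\ell$. By Proposition \ref{tori}, $\theta_\bM$ is conjugate to the restriction of $\theta_v$ for some generic $v$.

Now suppose $\bG_\ell$ is unramified, and choose a reductive model over $\Z_\ell$. By the Lang--Steinberg theorem, every element of a certain coset $\phi W_\ell$ in $\Gamma$ occurs as the action of Frobenius on some maximal torus of the special fiber \cite[$\mathsection25.1$]{MT11}. We can take $\phi=1$ if $\bG_\ell$ is split. These tori lift to $\Z_\ell$, because the scheme of maximal tori is smooth. Hence $\phi W_\ell\subset\Gamma^\natural$.
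\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
By Schur's lemma, the center of $\bG_{\ell'}$ consists of scalars. So the maximal torus $\bT\cap\bG_{\ell'}^{\der}$ of the derived group is the identity component of the kernel of $\det$ on $\bT$. The group $\Gamma$ preserves this subtorus and acts faithfully on it. The statement about types in (i) therefore follows from Proposition \ref{roots}.

Under (i), $\Gamma$ lies between $W_{\ell'}$ and the automorphism group of the root system. By Theorem \ref{thm2}, for almost all $v$ the group $\Gamma_v$ contains a conjugate of each element of a coset $\phi W_{\ell'}$, where $\phi=1$ in the split case. Proposition \ref{weyl} gives $W_{\ell'}\subset\Gamma_v$. If $V_{\ell'}$ is minuscule, its weights have multiplicity one and form a single Weyl orbit. Then $P_v$ is separable by \eqref{generic}, and $\Gamma_v$ is transitive on its roots.
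\end{proof}

\subsection{Frobenius polynomials of varieties}
An automorphism of the diagonal torus of $\GSp_{2n}$ that permutes the $2n$ weights fixes their sum, hence fixes the similitude character, and so respects the pairing of the weights. Therefore
\begin{equation}\label{gsp}
\Gamma=W(C_n)\quad\text{when $\bT$ is a maximal torus of $\GSp_{2n}$.}
\end{equation}

\begin{proof}[\textbf{Proof of Corollary \ref{symp}}]
In case (i), $\bG_{\ell'}$ is connected and split. The result follows from \eqref{gsp}, Theorem \ref{thm2} and Jordan's lemma.

In case (ii), let $\alpha_j$ and $q^i/\alpha_j$, $1\leq j\leq n$, be the roots of $P_{v_0}$, where $q=q_{v_0}$. Suppose $\prod_j\alpha_j^{a_j}=q^b$ with some $a_j\neq0$. The Galois group contains the involution exchanging $\alpha_j$ and $q^i/\alpha_j$ and fixing the other roots. Applying it shows that $\alpha_j^2/q^i$ is a root of unity. By transitivity, the splitting field is then abelian over $\Q$, which is impossible for $n\geq2$.

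So $\alpha_1,\dots,\alpha_n,q$ are multiplicatively independent. A point $t\in\bT$ over $P_{v_0}$ thus generates a subgroup whose Zariski closure has dimension $n+1$. Up to permutation, $\bT$ is contained in a maximal torus of $\GSp_{2n}$. Hence it equals this torus, and the powers of $t$ are dense in it. This implies \eqref{generic}, so $v_0$ is generic. By \eqref{gsp} we have $\Gamma_{v_0}=\Gamma$, and Theorem \ref{thm2}(i) applies.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{disjoint}}]
Consider the two cohomology groups together, as a system with $k=2$. The Lie algebra of $\bG_{\ell'}^{\der}$ is a subalgebra of $\mathfrak{sp}_{2n}\times\mathfrak{sp}_{2n'}$ that surjects onto both factors. By Goursat's lemma, it is the graph of an isomorphism or the whole product.

In the first case $n=n'$, and the isomorphism is conjugation by a symplectic similitude. After a change of basis the graph is the diagonal. Every element $(g,g')$ of $\Pi_{\ell'}$ normalizes the diagonal, so $g^{-1}g'$ is scalar. The two representations therefore differ by a character.

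In the second case, $\bG_{\ell'}$ is the preimage in $\GSp_{2n}\times\GSp_{2n'}$ of the subtorus $\{(z^i,z^{i'})\}$ under the two similitude characters. This group is connected and split. Applying \eqref{gsp} to each factor gives $\Gamma=W_{\ell'}=W(C_n)\times W(C_{n'})$. By Theorem \ref{thm2} and Jordan's lemma, $\Gamma_v$ is the whole product for almost all $v$. This is the asserted linear disjointness.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{powers}}]
Apply Theorem \ref{thm1} to the graded system $\bigoplus_iH^i(\overline X,\Q_\ell)$, with $S$ the set of places of bad reduction. By the Lefschetz trace formula, $\#X(\F_{q_v})=f(P_v)$ for a regular function $f$ on $\bC$. The orderings of the roots of $y^m-f$ form an $S_m$-cover of the open set where $f\neq0$. If $f(P_{v_0})$ is not an $m$th power, then $y^m-f(P_{v_0})$ is irreducible, and its Galois group contains an $m$-cycle. The same is then true for almost all $v$ in the Frobenius class of $v_0$.
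\end{proof}

\appendix
\section{Subgroups of Weyl groups}
Let $R$ be an irreducible reduced root system with Weyl group $W$.

\subsection{Stability of the roots}
The following is Hui's theorem \cite[Thm. A.2]{Hu20}. We have added $C_4$ to the list of exceptions given in the version of that paper available to us.

\begin{prop}\label{roots}
Let $\bG\subset\GL_N$ be connected and almost simple over an algebraically closed field of characteristic zero, with maximal torus $\bT$ and root system $R$. If $R$ is not of type $A_7$, $A_8$, $B_4$, $C_4$ or $D_8$, then the normalizer of $\bT$ in $\GL_N$ preserves $R$.
\end{prop}

\begin{proof}
The normalizer permutes the weights of the representation. So it preserves the $W$-invariant inner product defined by the sum of their squares. It also preserves the character lattice, which lies between the root lattice and the weight lattice.

Outside the types $A_7$, $A_8$, $B_4$ and $D_8$, the short roots are the only vectors of their length in the weight lattice \cite[$\mathsection$A.2]{Hu20}; here all roots count as short if $R$ is simply laced. So the normalizer preserves the short roots. For $B_n$, $C_n$, $F_4$ and $G_2$, these form root systems of types $A_1^n$, $D_n$, $D_4$ and $A_2$ respectively. In each case their automorphism group is $W$, except for $C_4$.
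\end{proof}

\begin{remark}
The exception $C_4$ is necessary. The nonzero weights of the $27$ dimensional representation of $\Sp_8$ are the short roots, each with multiplicity one. Triality preserves them but moves the long roots.
\end{remark}

\subsection{Subgroups meeting every class of a coset}

\begin{prop}\label{weyl}
Let $W\subset\Gamma\subset\Aut(R)$ and $\phi\in\Gamma$. If $3$ divides $[\Gamma:W]$, suppose $\phi\in W$. Let $\Delta$ be a subgroup of $\Gamma$ that contains a $\Gamma$-conjugate of every element of $\phi W$. Then $W\subset\Delta$.
\end{prop}

\begin{proof}
As $W$ is normal in $\Gamma$, we may replace $\Delta$ by $\Delta\cap W$ whenever $\phi\in W$.

\smallskip
\noindent\textit{Case 1: $R$ is not of type $D_n$ with $n$ even.} Then $\Aut(R)=W\cdot\{\pm1\}$, so $\Gamma$-conjugacy is the same as $W$-conjugacy. If $\phi\notin W$, then $\phi W=-W$, and $-1\in\Delta$. In either case $\Delta$ meets every conjugacy class of $W$, and Jordan's lemma applies.

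\smallskip
\noindent\textit{Case 2: $R=D_n$ and $[\Gamma:W]\leq2$.} We may regard $\Gamma$ as a group of signed permutation matrices. Since $\phi W$ surjects onto $S_n$, so does $\Delta$, by Jordan's lemma. If $\phi\in W$, then $\Delta$ contains a diagonal matrix with exactly two entries $-1$. Its $\Delta$-conjugates generate the group of even sign changes, so $\Delta=W$. If $\phi\notin W$, then $\Delta$ contains a diagonal matrix with exactly one entry $-1$. In the same way, $\Delta$ is then the group of all signed permutations.

\smallskip
\noindent\textit{Case 3: $R=D_4$ and $\phi\in W$.} Identify $R$ with the group of the $24$ Hurwitz units, and let $Q$ be its quaternion subgroup of order $8$. The reflection in $r\in R$ is $x\mapsto-r\overline xr$. The elements of determinant $1$ in $W$ are the maps $x\mapsto axb$ with $a,b\in R$ and $aQ=bQ$.

The group $\Delta$ contains a reflection, an element $u$ of order $3$, and an element $w$ with $w^2=-1$, because $W$ does. The element $w$ is left or right multiplication by an element of order $4$ in $Q$. The element $u$ has the form $x\mapsto axb$ with $a,b\notin Q$. Conjugation by $a$, or by $b$, permutes the three cyclic subgroups of order $4$ in $Q$ transitively. So $\Delta$ contains all left multiplications, or all right multiplications, by $Q$. Their orbits on $R$ are the three cosets of $Q$, and $u$ permutes these cyclically since $ab\notin Q$. Hence $\Delta$ is transitive on $R$. As it contains one reflection, it contains them all.
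\end{proof}

\begin{thebibliography}{KPR16}

\bibitem[Ac09]{Ac09} J. D. Achter, \emph{Split reductions of simple abelian varieties}, Math. Res. Lett. 16 (2009), 199--213.

\bibitem[BH25]{BH25} G. B\"ockle, C. Y. Hui, \emph{Weak abelian direct summands and irreducibility of Galois representations}, Math. Ann. (2025).

\bibitem[BH26]{BH26} G. B\"ockle, C. Y. Hui, \emph{On coefficients, potentially abelian quotients, and residual irreducibility of compatible systems}, arXiv:2602.16452.

\bibitem[Ch97]{Ch97} N. Chavdarov, \emph{The generic irreducibility of the numerator of the zeta function in a family of curves with large monodromy}, Duke Math. J. 87 (1997), 151--180.

\bibitem[Co07]{Co07} P. Corvaja, \emph{Rational fixed points for linear group actions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 6 (2007), 561--597.

\bibitem[De74]{De74} P. Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES 43 (1974), 273--307.

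\bibitem[De80]{De80} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem[Ek90]{Ek90} T. Ekedahl, \emph{An effective version of Hilbert's irreducibility theorem}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Progr. Math. 91, Birkh\"auser, 1990, 241--249.

\bibitem[He82]{He82} G. Henniart, \emph{Repr\'esentations $\ell$-adiques ab\'eliennes}, S\'eminaire de Th\'eorie des Nombres, Paris 1980--1981, Progr. Math. 22, Birkh\"auser, 1982, 107--126.

\bibitem[Hu13]{Hu13} C. Y. Hui, \emph{Monodromy of Galois representations and equal-rank subalgebra equivalence}, Math. Res. Lett. 20 (2013), 705--728.

\bibitem[Hu20]{Hu20} C. Y. Hui, \emph{The abelian part of a compatible system and $\ell$-independence of the Tate conjecture}, Manuscripta Math. 161 (2020), 223--246. Numbering refers to the arXiv version of August 2018.

\bibitem[JKZ13]{JKZ13} F. Jouve, E. Kowalski, D. Zywina, \emph{Splitting fields of characteristic polynomials of random elements in arithmetic groups}, Israel J. Math. 193 (2013), 263--307.

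\bibitem[Ko06]{Ko06} E. Kowalski, \emph{The large sieve, monodromy and zeta functions of curves}, J. Reine Angew. Math. 601 (2006), 29--69.

\bibitem[KPR16]{KPR16} M. Kulkarni, V. M. Patankar, C. S. Rajan, \emph{Locally potentially equivalent two dimensional Galois representations and Frobenius fields of elliptic curves}, J. Number Theory 164 (2016), 87--102.

\bibitem[La95]{La95} M. Larsen, \emph{Maximality of Galois actions for compatible systems}, Duke Math. J. 80 (1995), 601--630.

\bibitem[LP92]{LP92} M. Larsen, R. Pink, \emph{On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. 107 (1992), 603--636.

\bibitem[MP08]{MP08} V. K. Murty, V. M. Patankar, \emph{Splitting of abelian varieties}, Int. Math. Res. Not. (2008), Art. ID rnn033.

\bibitem[MT11]{MT11} G. Malle, D. Testerman, \emph{Linear algebraic groups and finite groups of Lie type}, Cambridge Stud. Adv. Math. 133, Cambridge Univ. Press, 2011.

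\bibitem[Se81]{Se81} J.-P. Serre, \emph{Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, \OE uvres IV, no. 133, Springer, 2000.

\bibitem[Se97]{Se97} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem[Se98]{Se98} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Res. Notes Math. 7, A K Peters, 1998.

\bibitem[SGA3]{SGA3} M. Demazure, A. Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem[Ti79]{Ti79} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 29--69.

\bibitem[Wa81]{Wa81} M. Waldschmidt, \emph{Transcendance et exponentielles en plusieurs variables}, Invent. Math. 63 (1981), 97--127.

\bibitem[Za10]{Za10} U. Zannier, \emph{Hilbert irreducibility above algebraic groups}, Duke Math. J. 153 (2010), 397--425.

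\bibitem[Zy14]{Zy14} D. Zywina, \emph{The splitting of reductions of an abelian variety}, Int. Math. Res. Not. (2014), no. 18, 5042--5083.

\end{thebibliography}

\end{document}
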